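# A short proof of the transpension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuyts and Devriese showed that a suitable endofunctor of a small category yields, over every shape context, an adjoint quadruple $\exists\dashv\mathsf{Fr}\dashv\forall\dashv\mathsf{Tr}$ whose last member is the transpension. We give a short proof under the same hypotheses. We take the Kan extension along the endofunctor regarded as a functor into a slice category. That extension is just precomposition, and the adjoint to be constructed becomes a projection. The same reduction and one pushout square give the structure theorems for the transpension type, including pattern matching and the $\Phi$-rule.

## 1. The theorem

We work in classical set theory. We write $\mathbf y$ for the Yoneda embedding and $x\cdot f$ for restriction in a presheaf. The category of elements $\int X$ has objects $(c,x)$ with $x\in X(c)$, and a morphism $(c,x)\to(c',x')$ is an $f:c\to c'$ with $x'\cdot f=x$. For a functor $G$ between small categories, $G^*$ is precomposition on presheaves and $G_!\dashv G^*\dashv G_*$ are its adjoints.

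Let $\mathcal W$ be a small category with a terminal object $\top$. A **multiplier** is a functor $M:\mathcal W\to\mathcal W$ with an isomorphism $M\top\cong U$. Applying $M$ to $W\to\top$ gives $\pi_2:MW\to U$. Hence $M=PF$, where

$$\mathcal W\xrightarrow{\;F\;}\mathcal W/U\xrightarrow{\;P\;}\mathcal W,\qquad FW=(MW,\pi_2),\qquad P(V,\psi)=V.$$

In [ND], $M$ is written $-\ltimes U$. It is called *$\top$-slice right adjoint*, or *$\top$-slice fully faithful*, when $F$ has that property.

Let $\Xi$ be any presheaf on $\mathcal W$, thought of as a shape context. Its extension by a shape variable is $M_!\Xi$. Write $\xi\mapsto\xi\ltimes U$ for the unit $\Xi\to M^*M_!\Xi$, and put

$$\mathcal A=\textstyle\int\Xi,\qquad \mathcal B=\int M_!\Xi,\qquad K:\mathcal A\to\mathcal B,\quad K(W,\xi)=(MW,\ \xi\ltimes U).$$

Fresh weakening, universal quantification and **transpension** are the functors

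$$\mathsf{Fr}=K_!,\qquad \forall=K^*,\qquad \mathsf{Tr}=K_*.$$

A **modality** in [ND] is a functor between such presheaf categories together with a left adjoint, called its *lock*. It acts on types as a dependent right adjoint. A 2-cell is a natural transformation between locks.

**Theorem 1** ([ND, Theorem 6.29], including the part of Proposition 6.25 on which it rests). *Suppose that $F$ has a left adjoint. Then for every $\Xi$ the functor $K$ has a left adjoint $L$. Moreover $\mathsf{Fr}\cong L^*$ and $\forall\cong L_*$, and with $\exists=L_!$ we have*

$$\exists\dashv\mathsf{Fr}\dashv\forall\dashv\mathsf{Tr}.$$

*The last three functors are modalities, whose locks are the first three. Without the hypothesis on $F$, the triple $\mathsf{Fr}\dashv\forall\dashv\mathsf{Tr}$ and the modalities $\forall$ and $\mathsf{Tr}$ remain.*

This is the existence theorem of [ND], and Section 2 is its whole proof. The remaining sections prove the results through which [ND] uses it: the quantification, quotient, pole, boundary and elimination theorems, and the recovery of earlier presheaf operators.

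### Previous proofs

For cartesian multipliers, the right adjoint to the dependent product goes back to Freyd and Yetter [Y]. Riley [R] gives a type-theoretic construction, and [RS] is a recent study of the underlying tiny objects. These works concern cartesian exponentials, so they do not cover, for example, affine or twisted cubes.

The only proof I know in full generality is that of [ND] together with Nuyts's technical report [N]. The proof printed under Theorem 6.29 is brief because it assumes the adjunction $L\dashv K$, which is deferred to the report. So are the full proofs of the pole, boundary and elimination theorems.

The report presents $M_!\Xi$ as a coend, whose elements are equivalence classes of triples $(W,\ V\to MW,\ \xi\in\Xi(W))$. It transfers properties of $F$ first to every slice $\mathcal W/W$. It then transfers them to every $\Xi$, choosing representatives and checking independence of the choice. The pattern-matching eliminator is defined element by element, and its naturality is checked by cases. (This summary of §§3–4 of the report is from memory. No proof below depends on it.)

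### What is new

1. The proof of Theorem 1 has no coend calculation, no representatives and no intermediate theory of slices $\mathcal W/W$. The functor $L$ is a projection, and $L\dashv K$ is a single equation.
2. The same reduction transfers full faithfulness and shard-freedom from $F$ to $K$.
3. One pushout square gives both the $\Phi$-rule and pattern matching. Naturality is automatic, and stability under substitution follows from uniqueness.
4. Section 6 shows that two of the hypotheses are necessary when idempotents split. I have not seen these converses stated.

The ingredients are classical. The formula for $M_!\Xi$ that results is the familial formula for parametric right adjoints [W], and the adjunction is lifted just as one slices an adjunction. The pushout is an instance of the open–closed decomposition familiar from Artin gluing; see [SH] for its use in type theory. The statements of Theorems 1–4 are due to Nuyts and Devriese. The constructions in §2.3 and Section 5 are known, and are included for completeness.

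## 2. Proof of Theorem 1

Besides the Yoneda lemma and elementary properties of adjunctions, we use three textbook facts about a functor $G$ between small categories [ML, Chapters IV and X].

- **(S1)** The adjoints $G_!\dashv G^*\dashv G_*$ exist, with $G_!\mathbf y\cong\mathbf yG$ and $(G_*X)(d)=\operatorname{Hom}(G^*\mathbf yd,X)$.
- **(S2)** If $G$ is fully faithful, the unit $\mathrm{Id}\to G^*G_!$ and the counit $G^*G_*\to\mathrm{Id}$ are invertible.
- **(S3)** If $E\dashv G$ with counit $\varepsilon$, then $E^*\dashv G^*$ with unit $x\mapsto x\cdot\varepsilon$. This holds because precomposition preserves the triangle identities.

### 2.1 Replacing $M$ by $F$

**Lemma A.** *Let $F_!$ be any left adjoint of $F^*$, with unit $\eta$. Up to an isomorphism of its codomain, $K$ is the functor*

$$\textstyle\int\Xi\to\int F_!\Xi,\qquad (W,\xi)\mapsto(FW,\eta\xi).$$

*Proof.* For a presheaf $X$ on $\mathcal W/U$, put $(P_!X)(V)=\coprod_{\psi:V\to U}X(V,\psi)$. A map $P_!X\to Y$ is a natural family of maps $X(V,\psi)\to Y(V)$, which is a map $X\to P^*Y$. So $P_!\dashv P^*$.

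Hence $P_!F_!$ is left adjoint to $F^*P^*=M^*$, with unit $\xi\mapsto(\pi_2,\eta\xi)$. Left adjoints are unique up to an isomorphism respecting units, so we may take $M_!=P_!F_!$. Finally, $\int P_!X\cong\int X$ by rebracketing $(V,(\psi,x))$ as $((V,\psi),x)$. ∎

### 2.2 The quadruple

Let $E\dashv F$, with counit $\varepsilon$. By (S3) we may take $F_!=E^*$ in Lemma A. An object of $\mathcal B$ is then a pair $(d,\xi)$ with $d\in\mathcal W/U$ and $\xi\in\Xi(Ed)$, and

$$K(W,\xi')=(FW,\ \xi'\cdot\varepsilon_W).$$

Define $L(d,\xi)=(Ed,\xi)$, acting as $E$ on morphisms. For $f:d\to FW$, the equation

$$\xi'\cdot\varepsilon_W\cdot Ef=\xi$$

says that $f$ is a morphism $(d,\xi)\to K(W,\xi')$. It also says that the transpose $\varepsilon_W\circ Ef$ is a morphism $L(d,\xi)\to(W,\xi')$. So the natural bijection of $E\dashv F$ restricts to an adjunction $L\dashv K$.

By (S1) and (S3), $L_!\dashv L^*\dashv K^*\dashv K_*$. Uniqueness of adjoints gives $L^*\cong K_!$ and $L_*\cong K^*$. The triple $K_!\dashv K^*\dashv K_*$ needs no hypothesis on $F$.

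Each functor in these strings that has a left neighbour is a modality by definition.

### 2.3 The action on types

We recall the standard construction of dependent right adjoints [B+, G+]. A type $A$ over a presheaf $\Gamma$ is a presheaf on $\int\Gamma$. Its terms, forming the set $\mathrm{Tm}(\Gamma,A)$, are the sections of the projection $p:\Gamma.A\to\Gamma$. Substitution is written $[\sigma]$, and a map into $\Gamma.A$ is a pair $(\sigma,t)$ with $t$ a term of $A[\sigma]$.

Let $\Lambda\dashv\mu$ be a modality and let $A$ be a type over $\Lambda\Gamma$. Reading $\gamma\in\Gamma(c)$ as a map $\mathbf yc\to\Gamma$, define a type over $\Gamma$ by

$$\langle\mu\mid A\rangle(c,\gamma)=\mathrm{Tm}(\Lambda\mathbf yc,\ A[\Lambda\gamma]).\tag{1}$$

Then $\langle\mu\mid A\rangle[\sigma]=\langle\mu\mid A[\Lambda\sigma]\rangle$ strictly. A term of this type is a compatible family of lifts of the maps $\Lambda\gamma$ through $p$. Those maps form a colimit cocone, because $\Lambda$ preserves colimits. We therefore have a bijection, natural in $\Gamma$,

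$$\mathsf{mod}:\mathrm{Tm}(\Lambda\Gamma,A)\to\mathrm{Tm}(\Gamma,\langle\mu\mid A\rangle),\qquad \mathsf{mod}(s)(c,\gamma)=s[\Lambda\gamma].$$

This is the required dependent right adjoint, and Theorem 1 is proved. ∎

**Notation.** We write $t\mapsto t^\flat$ for the inverse of $\mathsf{mod}$, so that $t[\sigma]^\flat=t^\flat[\Lambda\sigma]$. The unit and counit of $\mathsf{Fr}\dashv\forall$ are $\mathsf{const}$ and $\mathsf{app}$. For a term $t$ of $\langle\mathsf{Tr}\mid A\rangle$ over $\mathsf{Fr}\,\Delta$, the projection of [ND] is $\mathsf{unmerid}(t)=t^\flat[\mathsf{const}]$, a term over $\Delta$.

## 3. Properties of the four functors

The **boundary** of a functor $G:\mathcal C\to\mathcal D$ consists of the objects $d$ that receive no morphism $Gc\to d$. We call $G$ **shard-free** if every object off the boundary is isomorphic to some $Gc$. For $G=F$ and $G=K$ these are the notions of [ND], where objects off the boundary are called *(directly) dimensionally split*.

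An object that maps to a boundary object is itself on the boundary. So the boundary of $K$ defines a subterminal presheaf $\partial$ on $\mathcal B$. It interprets the predicate $u\in\partial\mathbb U$ of [ND].

A multiplier is **copointed** if it comes with a natural map $\pi_1:M\to\mathrm{Id}$. The transpose of $\xi\mapsto\xi\cdot\pi_1$ is then a map $\pi:M_!\Xi\to\Xi$, which induces a functor $Q:\mathcal B\to\mathcal A$. The ordinary dependent sum, weakening and dependent product are $\Sigma=Q_!$, $\Omega=Q^*$ and $\Pi=Q_*$.

**Theorem 2** ([ND, Theorems 6.31, 6.28, 9.1 and 9.2]).

1. *If $F$ is fully faithful, so is $K$. The unit $\mathsf{const}$, the counit $\forall\,\mathsf{Tr}\to\mathrm{Id}$ and, when $\exists$ exists, the counit $\exists\,\mathsf{Fr}\to\mathrm{Id}$ are invertible.*
2. *If $F$ is fully faithful and shard-free, so is $K$. Thus $K$ is an equivalence onto the full subcategory of objects off the boundary.*
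3. *If $M$ is copointed, there are conjugate transformations $\mathsf{Fr}\to\Omega$, $\Pi\to\forall$ and, when $\exists$ exists, $\Sigma\to\exists$.*
4. *If $M\cong-\times U$, one may take $L=Q$. Then $L_!,L^*,L_*$ are equal to $\Sigma,\Omega,\Pi$.*
5. *For any multiplier, $\mathsf{Tr}\,X$ and $\langle\mathsf{Tr}\mid A\rangle$ are singletons on the boundary, and $\langle\mathsf{Tr}\mid\mathsf{Empty}\rangle\cong\partial$.*

*Proof.* (1) We use Lemma A, where $\eta$ is bijective by (S2). A morphism $K(W,\xi)\to K(W',\xi')$ is $Ff$ for a unique $f:W\to W'$, subject to $\eta(\xi'\cdot f)=\eta\xi$. This condition is equivalent to $\xi'\cdot f=\xi$, so $K$ is fully faithful. Now (S2) gives the first two isomorphisms. The first of them says that $\mathsf{Fr}$ is fully faithful, which gives the third.

(2) If $(d,x)\in\int F_!\Xi$ is off the boundary of $K$, then $d$ is off the boundary of $F$. So there is an isomorphism $i:FW\to d$. Since $\eta$ is surjective, $x\cdot i=\eta\xi$ for some $\xi$. Then $i$ is an isomorphism $K(W,\xi)\to(d,x)$.

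(3) We have $QK(W,\xi)=(MW,\xi\cdot\pi_1)$, so $\pi_1$ is a natural transformation $QK\to\mathrm{Id}$. Restriction along it is a map $\mathrm{Id}\to K^*Q^*=\forall\,\Omega$. Transpose this to $\mathsf{Fr}\to\Omega$ and take conjugates.

(4) The second product projection differs from $\pi_2$ by an automorphism of $U$, so $(\pi_1,\pi_2)$ is a product cone. Hence $P\dashv F$ with counit $\pi_1$. Taking $E=P$ in §2.2 gives $M_!\Xi=\mathbf yU\times\Xi$, with unit $\xi\mapsto(\pi_2,\xi\cdot\pi_1)$. Therefore $\pi$ is the projection onto $\Xi$, and $L=Q$.

(5) An object $b$ is on the boundary exactly when the presheaf $\forall\mathbf yb=\mathcal B(K-,b)$ is empty. In that case (S1) and formula (1) give singletons. Otherwise $\mathsf{Empty}$ has no term over $\forall\mathbf yb$. ∎

The unique term of $\langle\mathsf{Tr}\mid A\rangle$ on the boundary is called $\mathsf{pole}$.

## 4. The $\Phi$-rule and pattern matching

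Below, $\Gamma$ is a presheaf on $\mathcal B$. "On the boundary" means after restriction along $\Gamma\times\partial\to\Gamma$. The next theorem states the rules PHI and TRANSP:ELIM of [ND], with locks written as functors. The $\Phi$-rule originates in the work of Bernardy, Coquand and Moulin [BCM].

**Theorem 3** ([ND, Theorems 10.1 and 9.3]). *Let $F$ be fully faithful and shard-free. The following two operations exist and commute with substitution in $\Gamma$.*

**(Φ)** *Let $C$ be a type over $\Gamma$. Suppose that*

$$c_\partial\in\mathrm{Tm}(\Gamma\times\partial,\ C),\qquad c_\forall\in\mathrm{Tm}(\mathsf{Fr}\,\forall\Gamma,\ C[\mathsf{app}])$$

*satisfy $c_\forall=c_\partial[\mathsf{app}]$ on the boundary. Then there is a term $c$ of $C$ that equals $c_\partial$ on the boundary, and equals $c_\forall[\mathsf{Fr}\,\mathsf{const}]$ when $\Gamma=\mathsf{Fr}\,\Delta$.*

**(Match)** *Let $A$ be a type over $\forall\Gamma$, let $T=\langle\mathsf{Tr}\mid A\rangle$, and let $C$ be a type over $\Gamma.T$. With $x$ the variable of type $A$, put*

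$$m=\big(\mathsf{app}\circ\mathsf{Fr}\,p,\ \mathsf{mod}(x[\mathsf{const}^{-1}])\big):\ \mathsf{Fr}((\forall\Gamma).A)\to\Gamma.T.$$

*Suppose that*

$$c_{\mathsf{pole}}\in\mathrm{Tm}(\Gamma\times\partial,\ C[\mathrm{id},\mathsf{pole}]),\qquad c_{\mathsf{mer}}\in\mathrm{Tm}(\mathsf{Fr}((\forall\Gamma).A),\ C[m])$$

*satisfy $c_{\mathsf{mer}}=c_{\mathsf{pole}}[p\circ m]$ on the boundary. Then each term $t$ of $T$ gives a term $c$ of $C[\mathrm{id},t]$ that equals $c_{\mathsf{pole}}$ on the boundary, and equals $c_{\mathsf{mer}}[\mathsf{Fr}(\mathsf{const},\mathsf{unmerid}\,t)]$ when $\Gamma=\mathsf{Fr}\,\Delta$.*

*Moreover, (Φ) is derivable from (Match).*

Both rules come from one lemma. It applies because $K$ is shard-free, by Theorem 2(2).

**Lemma B.** *Suppose that $K$ is shard-free, and let $\sigma:\Theta\to\Gamma$ be a map with $\forall\sigma$ invertible. Let $C$ be a type over $\Gamma$. A term of $C$ over $\Gamma\times\partial$ and a term of $C[\sigma]$ over $\Theta$ that agree over $\Theta\times\partial$ are the restrictions of a unique term of $C$.*

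*Proof.* The hypothesis says that $\sigma$ is bijective at each object $Ka$, and hence at each object off the boundary. Consider the square

$$\begin{array}{ccc}\Theta\times\partial&\longrightarrow&\Theta\\ \downarrow&&\downarrow{\scriptstyle\sigma}\\ \Gamma\times\partial&\longrightarrow&\Gamma.\end{array}$$

At a boundary object, both horizontal maps are bijections. At any other object, the left column is empty and the right map is a bijection. So the square is a pushout at every object, and thus a pushout of presheaves. Apply its universal property to maps into $\Gamma.C$ over $\Gamma$. ∎

*Proof of Theorem 3.* By Theorem 2(1), $K$ is fully faithful and $\mathsf{const}$ is invertible.

**(Φ).** The triangle identity $\forall\mathsf{app}\circ\mathsf{const}=\mathrm{id}$ shows that $\forall\mathsf{app}$ is invertible. Lemma B gives a unique $c$ extending $c_\partial$ with $c[\mathsf{app}]=c_\forall$. For $\Gamma=\mathsf{Fr}\,\Delta$, the other triangle identity gives

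$$c=c[\mathsf{app}\circ\mathsf{Fr}\,\mathsf{const}]=c_\forall[\mathsf{Fr}\,\mathsf{const}].$$

**(Match).** Let $r$ be the variable of type $T$, and put

$$e=(\forall p,\ r^\flat):\ \forall(\Gamma.T)\to(\forall\Gamma).A.$$

On the fibre over $(a,\gamma)$, this is the map $\mathrm{Tm}(\forall\mathbf yKa,A[\forall\gamma])\to A(a,\gamma)$ that evaluates at $\mathrm{id}_{Ka}$. Since $K$ is fully faithful, $\forall\mathbf yKa$ is represented by $a$, with universal element $\mathrm{id}_{Ka}$. By Yoneda, $e$ is invertible.

Composing $e$ with the adjunction $\mathsf{Fr}\dashv\forall$ gives a bijection, natural in $\Delta$,

$$\operatorname{Hom}(\mathsf{Fr}\,\Delta,\ \Gamma.T)\cong\operatorname{Hom}(\Delta,\ (\forall\Gamma).A),\qquad s\mapsto\bar s=e\circ\forall s\circ\mathsf{const}.$$

In components it reads

$$\overline{(\sigma,t)}=(\forall\sigma\circ\mathsf{const},\ \mathsf{unmerid}\,t).\tag{2}$$

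Since $\mathsf{app}\circ\mathsf{Fr}\,p$ is the transpose of $p$, formula (2) gives $\bar m=(p,x)=\mathrm{id}$. As $e$ and $\mathsf{const}$ are invertible, so is $\forall m$.

On the boundary $r=\mathsf{pole}$, so there $c_{\mathsf{pole}}[p]$ is a term of $C$. Lemma B with $\sigma=m$ gives a unique term $\hat c$ of $C$ that extends $c_{\mathsf{pole}}[p]$ and satisfies $\hat c[m]=c_{\mathsf{mer}}$. Put $c=\hat c[\mathrm{id},t]$. This equals $c_{\mathsf{pole}}$ on the boundary.

If $\Gamma=\mathsf{Fr}\,\Delta$, put $k=(\mathsf{const},\mathsf{unmerid}\,t)$. By (2) and naturality,

$$\overline{(\mathrm{id},t)}=k=\bar m\circ k=\overline{m\circ\mathsf{Fr}\,k}.$$

Hence $(\mathrm{id},t)=m\circ\mathsf{Fr}\,k$, and $c=c_{\mathsf{mer}}[\mathsf{Fr}\,k]$ as required.

**Substitution.** The maps $\mathsf{app}$ and $m$ are natural in $\Gamma$. So a substitution instance of a term supplied by Lemma B has the substituted data as its restrictions. By uniqueness, it is the term supplied for those data.

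**Derivability.** In (Match), take $A=\mathsf{Unit}$, $t=\mathsf{mod}(*)$, $C$ independent of $r$, $c_{\mathsf{pole}}=c_\partial$ and $c_{\mathsf{mer}}=c_\forall[\mathsf{Fr}\,p]$. The equations of (Match) become those of (Φ), because $p\circ k=\mathsf{const}$. ∎

## 5. The other operators

The **strictness axiom** [OP] concerns a type $S$ that is isomorphic to a type $A$ wherever a proposition $\varphi$ holds. It provides a type $S'$ that equals $A$ on $\varphi$, with an isomorphism $S\cong S'$ extending the given one. We call $S'$ the strictification of $S$.

**Theorem 4** ([ND, §10, including Theorem 10.2]). *For any multiplier, the operators $\Psi$, $\mathsf{Glue}$, $\mathsf{Weld}$ and $\mathsf{mill}$ are definable from the modalities above, strictness, and pushouts along projections $\varphi\times A\to A$. For a copointed multiplier, so is the amazing right adjoint $\surd$ of [LOPS].*

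*Proof.* The constructions are those of [ND] and, for $\mathsf{Glue}$, of [OP].

**The amazing right adjoint.** Composing adjunctions gives $\forall\,\Omega\dashv\Pi\,\mathsf{Tr}$. So $\surd=\Pi\,\mathsf{Tr}$ is a modality, with the rules of §2.3. In the cartesian case, Theorem 2(4) identifies its lock with $\Pi\Omega$, which is exponentiation by $\mathbf yU$.

**Ψ.** Let $A$ be a type over $\Gamma\times\partial$ and $R$ a type over $\forall(\Gamma.(\partial\to A))$. Put

$$S=(\hat x:\partial\to A)\times\langle\mathsf{Tr}\mid R\rangle.$$

By Theorem 2(5), evaluating $\hat x$ is an isomorphism $S\cong A$ on the boundary. Let $\Psi$ be the strictification, with $\alpha:\Psi\cong S$, and define

$$\mathsf{in}(a,r)=\alpha^{-1}(\lambda\_.a,\ \mathsf{mod}\,r),\qquad \mathsf{out}(q)=\mathsf{unmerid}(\mathrm{pr}_2\,\alpha q).$$

Here $\mathsf{out}$ applies to terms over a context $\mathsf{Fr}\,\Delta$. On the boundary, $\Psi=A$ and $\mathsf{in}(a,r)=a$. The $\beta$-rule $\mathsf{out}(\mathsf{in}(a,r))=r[\mathsf{const}]$ is immediate. The $\eta$-rule $q=\mathsf{in}(q,\mathsf{out}(q[\mathsf{app}]))$ holds because $\mathrm{pr}_1\,\alpha q=\lambda\_.q$ and, for any $t$,

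$$\mathsf{unmerid}(t[\mathsf{app}])=t^\flat[\forall\mathsf{app}\circ\mathsf{const}]=t^\flat.$$

**Glue.** Given $f:T\to A$ on $\varphi$, strictify

$$(a:A)\times\big(\varphi\to(t:T)\times(ft=a)\big),$$

which is isomorphic to $T$ on $\varphi$. The constructor is pairing and the eliminator is the first projection. The $\beta$- and $\eta$-rules are those of pairs.

**Weld.** Given $g:A\to T$ on $\varphi$, strictify the pushout of $A\leftarrow\varphi\times A\to(\_:\varphi)\times T$. On $\varphi$ the left leg is invertible, so the pushout is isomorphic to $T$. The constructor $\mathsf{weld}$ is the coprojection from $A$, and the eliminator is that of the pushout.

**mill.** For a type $B$ and a term $b$ over $\Gamma$, put $B^\circ=\langle\forall\mid B[\mathsf{app}]\rangle$ and $b^\circ=\mathsf{mod}(b[\mathsf{app}])$, both over $\forall\Gamma$. Let $g^\circ:A^\circ\to T^\circ$ apply $g$ under $\mathsf{mod}$, and put $Z=\mathsf{Weld}(A^\circ,\varphi^\circ,T^\circ,g^\circ)$. Define $h:\mathsf{Weld}(A,\varphi,T,g)\to\langle\mathsf{Tr}\mid Z\rangle$ by

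$$h(\mathsf{weld}\,a)=\mathsf{mod}(\mathsf{weld}\,a^\circ),\qquad h(t)=\mathsf{mod}(t^\circ)\ \text{ on }\varphi.$$

A proof $z$ of $\varphi$ gives a proof $z^\circ$ of $\varphi^\circ$. So the second clause is well typed, and the clauses agree on $\varphi$ because there $\mathsf{weld}\,a^\circ=g^\circ a^\circ=(ga)^\circ$.

For $\Gamma=\mathsf{Fr}\,\Delta$, a triangle identity gives $B^\circ[\mathsf{const}]=\langle\forall\mid B\rangle$. Hence $\mathsf{mill}(\mathsf{mod}\,w)=\mathsf{unmerid}(hw)$ defines the required map from $\langle\forall\mid\mathsf{Weld}(A,\varphi,T,g)\rangle$ to the Weld type of $\langle\forall\mid A\rangle$, $\langle\forall\mid\varphi\rangle$ and $\langle\forall\mid T\rangle$. ∎

The one remaining application in [ND], to locally fresh names, is presented there as a heuristic with no formal claim. We do not treat it.

## 6. Two converses

Nothing above depends on this section.

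**Proposition 5.** *Suppose that idempotents split in $\mathcal W$, and take $\Xi$ terminal.*

1. *If $\mathsf{Fr}$ has a left adjoint, then so does $F$.*
2. *If $F$ is fully faithful and (Φ) holds, then $F$ is shard-free.*

*Proof.* Here $\Xi\cong\mathbf y\top$, so $F_!\Xi\cong\mathbf yF\top$ is terminal. By Lemma A we may identify $K$ with $F$.

(1) Let $\exists\dashv F_!$. The functor $\operatorname{Hom}(\exists\mathbf yd,-)\cong(F_!-)(d)$ preserves colimits. So the identity of $\exists\mathbf yd$ factors through a representable. Since idempotents split, $\exists\mathbf yd\cong\mathbf yV$ for some $V$. Then $\operatorname{Hom}(V,W)\cong(F_!\mathbf yW)(d)\cong\operatorname{Hom}(d,FW)$, naturally in $W$.

(2) Let $d$ be off the boundary. Let $C\subseteq\mathbf yd$ consist of the maps that have domain on the boundary or factor through some $FW$. Regard $C$ as a proposition over $\mathbf yd$. It holds on the boundary. It also holds after substituting $\mathsf{app}$, since $\forall C=\forall\mathbf yd$ and $\mathsf{app}$ is natural.

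By (Φ), $C=\mathbf yd$. So $\mathrm{id}_d$ factors through some $FW$, making $d$ a retract of $FW$. As $F$ is fully faithful, the associated idempotent comes from an idempotent on $W$. That idempotent splits through some $W'$, and then $d\cong FW'$. ∎
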